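\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thmm}{Theorem}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bf A short proof of modularity for the trace functions of
free boson and lattice vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4ex

\begin{small}
\noindent\textbf{Abstract}: Dong, Mason and Nagatomo proved that every
1-point function of a free boson or lattice vertex operator algebra of
rank $d$ equals $f/\eta^d$, with $f$ quasi-modular in the first case and
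a sum of holomorphic modular forms in the second. We derive both results,
and their theorem on spherical harmonics, from one trace computation in a
polynomial ring. The proof does not use Zhu's recursion, his modular
invariance theorem, his change of coordinates or Jacobi-like forms. It
treats even and odd rank together.
\end{small}

\section{Introduction}

Our aim is to give a short, self-contained proof of the theorems of Dong,
Mason and Nagatomo \cite{DMN} on graded traces.

Let $V$ be a vertex operator algebra (VOA) of central charge $c$. For $v$
of weight $k$ with $Y(v,z)=\sum v(n)z^{-n-1}$, put $o(v)=v(k-1)$, and
extend $o$ linearly. The trace function of $v$ is
\[
Z(v,q)=\tr_V o(v)q^{L(0)-c/24},\qquad q=e^{2\pi i\tau}.
\]
For the vacuum vector it is $1/\eta(q)^d$ in the VOA $M(1)$ of $d\geq1$
free bosons, and $\theta_L(q)/\eta(q)^d$ in the VOA $V_L$ of a lattice of
rank $d$. The theorems describe the numerators that occur for other
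vectors. Let $Q=\C[E_2,E_4,E_6]$ be the ring of quasi-modular forms of
level one.

\begin{thmm}\label{t1}
Let $V=M(1)$.

(a) For each $v\in V$, the series $Z(v,q)$ converges in the upper half
plane and equals $f(v,q)/\eta(q)^d$ with $f(v,q)\in Q$.

(b) The map $v\mapsto f(v,q)$ is onto $Q$. It restricts to an isomorphism
on an explicit subspace of $V$.
\end{thmm}

Next let $L$ be a positive-definite even lattice of rank $d$ with dual
$L^\circ$. Its level $N$ is the least positive integer with
$N(\mu,\mu)\in2\Z$ for all $\mu\in L^\circ$. Polarization gives
$NL^\circ\subset L$. The series
$\theta_L=\sum_{\alpha\in L}q^{(\alpha,\alpha)/2}$ is a modular form of
weight $d/2$ on $\Gamma_0(N)$ with a character $\epsilon$ (see
\cite[\S2]{Sh}, which covers odd $d$ too). We write this as
\[
\theta_L(\gamma\tau)=J(\gamma,\tau)\theta_L(\tau),\qquad
\gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Gamma_0(N).
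\]
Thus $J=\epsilon(D)(C\tau+D)^{d/2}$ for even $d$, and for odd $d$ it is
the usual half-integral weight factor with character $\epsilon$. Let
$M(N,\epsilon)$ be the space of finite sums of modular forms on
$\Gamma_0(N)$ with character $\epsilon$, holomorphic in the upper half
plane and at the cusps. The main theorem is the following.

\begin{thmm}\label{t2}
For each $v\in V_L$ we have $Z(v,q)=f(v,q)/\eta(q)^d$ with
$f(v,q)\in M(N,\epsilon)$. Hence $Z(v,q)$ is a finite sum of modular
forms of various weights.
\end{thmm}

The proof in \cite{DMN} passes to Zhu's square bracket VOA and applies his
recursion formulas \cite{Zh}. Together with the transformation laws of
\cite{DM}, this shows that $f(v,q)$ is quasi-modular. The series $E_2$ is
then excluded by means of Zhu's modular invariance theorem, which requires
the representation theory of $V_L$. The case of odd rank is left to the
reader. Later, Mason and Tuite \cite{MT} solved the recursion as a sum
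over involutions. Mason and Mertens \cite{MM}, working with $V_L^+$,
deduced modularity from formulas of that type and the Jacobi-like forms of
\cite{DM}. This is the shortest earlier route to Theorem \ref{t2} that we
know. It still needs the square bracket VOA, the recursion with its
elliptic functions, the solution of the recursion, and \cite{DM}.

Here we compute the trace directly from the definition. The space $M(1)$
is spanned by the powers $u^k$ of linear combinations $u$ of creation
operators. Each $u$ determines a vector-valued polynomial $p(x)$, and we
find that in $V_L$
\[
\eta(q)^d\sum_{k\geq0}Z(u^k,q)\frac{s^k}{k!}
=\exp\Bigl(s^2\sum_{n\geq1}(p(n),p(-n))\frac{nq^n}{1-q^n}\Bigr)
\sum_{\alpha\in L}e^{s(p(0),\alpha)}q^{(\alpha,\alpha)/2}.
\]
The polynomial $(p(x),p(-x))$ is even, so the exponent is a combination of
Eisenstein series and a constant. The series of weight two has coefficient
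$(p(0),p(0))$, and this is exactly the multiple which cancels the anomaly
of the theta series on the right. The constant is harmless, being a
modular form of weight zero, and so no change of coordinates is needed.

The same computation gives the third theorem of \cite{DMN}. For a
polynomial $P$ on $L\otimes\C$ put
$\theta_L(P,q)=\sum_{\alpha\in L}P(\alpha)q^{(\alpha,\alpha)/2}$.

\begin{thmm}\label{t3}
If $P$ is a homogeneous harmonic polynomial on $L\otimes\C$, there is a
primary vector $v_P\in V_L$ with $Z(v_P,q)=\theta_L(P,q)/\eta(q)^d$.
\end{thmm}

We take three things as known: the construction of $M(1)$ and $V_L$, the
classical facts on Eisenstein series listed in Section 3.1, and the
modularity of $\theta_L$ itself, which is needed to state Theorem
\ref{t2}. Section 5.2 is a complement on which the three theorems do not
depend. It recovers the exact weight of $Z(v,q)$ when $v$ is homogeneous
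in Zhu's grading.

Several of the ingredients are due to others. The one-oscillator trace in
Section 2.2 is standard in string theory \cite[Ch.~8]{GSW}. Hong-Minh and
Mozgovoy \cite{HM} use it, along with quasi-elliptic functions, to prove a
generalization of Theorem \ref{t1}(a). For a single free boson, the
polynomial $p$ is, up to signs, the ``wave function'' of Barake, Franc,
Mason and Nasserden \cite[\S\S1.4, 4]{BFMN}, and the case $d=1$,
$\alpha=0$ of Proposition \ref{trace} is a form of their Wick formula.
Characterizing a theta function by its quasi-periodicity, as in Lemma
\ref{theta}, is a classical method \cite{Mu}. Lemma \ref{psi} and its
exponential correction factor come from \cite[Theorem 2]{DM}; we give a
proof. The triangularity argument for Theorem \ref{t1}(b) and the choice
of $v_P$ follow \cite{DMN}. Our contribution is to keep the zero mode in
the oscillator computation and match it with the weight two term, which
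makes the lattice theorem nearly immediate.

\section{Fock spaces and graded traces}

In this section we fix notation and prove the trace formula on which the
rest of the paper depends.

\subsection{Free boson and lattice VOAs}

The reference for this subsection is \cite[Ch.~8]{FLM}. Let $\frakh$ be a
complex vector space with a non-degenerate symmetric bilinear form and an
orthonormal basis $h_1,\dots,h_d$. Let $U$ be the span of the symbols
$a(-r)$, where $r\geq1$ and $a(-r)$ is linear in $a\in\frakh$. Then
\[
M(1)=S(U)=\C[\,h_i(-n): 1\leq i\leq d,\ n\geq1\,].
\]
By polarization, \emph{$M(1)$ is spanned by the powers $u^k$ with $u\in U$
and $k\geq0$.}

For $\alpha\in\frakh$ consider the module $M_\alpha=M(1)\otimes e^\alpha$,
with $M_0=M(1)$. On it, for $n\geq1$, the mode $h_i(-n)$ acts by
multiplication and $h_i(n)$ acts as $n\,\partial/\partial h_i(-n)$, while
$a(0)$ is the scalar $(a,\alpha)$. The central charge is $d$. A monomial
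$\prod_j h_{i_j}(-n_j)\otimes e^\alpha$ has weight
$(\alpha,\alpha)/2+\sum n_j$. Vertex operators are given by
\begin{equation}\label{Y}
\begin{gathered}
Y(a(-r),z)=\sum_{n\in\Z}\binom{-n-1}{r-1}a(n)z^{-n-r},\\
Y(u_1\cdots u_k,z)={:}\,Y(u_1,z)\cdots Y(u_k,z)\,{:}\qquad(u_j\in U),
\end{gathered}
\end{equation}
where normal ordering places the modes $a(n)$ with $n<0$ on the left. For
$v\in M(1)$ put $Z_\alpha(v,q)=\tr_{M_\alpha}o(v)q^{L(0)-d/24}$.

In the lattice case $\frakh=L\otimes\C$ and
$V_L=\bigoplus_{\alpha\in L}M_\alpha$. The modes of a vector in $M_\beta$
send $M_\alpha$ into $M_{\alpha+\beta}$. Therefore
\begin{equation}\label{sectors}
Z(v,q)=0\quad(v\in M_\beta,\ \beta\neq0),\qquad
Z(v,q)=\sum_{\alpha\in L}Z_\alpha(v,q)\quad(v\in M(1)).
\end{equation}

\subsection{A generating function for the traces}

To $u=\sum_r a_r(-r)\in U$ we attach the $\frakh$-valued polynomial and
the $q$-series
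\[
p(x)=p_u(x)=\sum_r\binom{-x-1}{r-1}a_r,\qquad
\Lambda_u=\sum_{n\geq1}(p(n),p(-n))\frac{nq^n}{1-q^n}.
\]

\begin{proposition}\label{trace}
For $u\in U$ and $\alpha\in\frakh$, as formal series in $s$ and $q$,
\[
\sum_{k\geq0}Z_\alpha(u^k,q)\frac{s^k}{k!}
=\frac{q^{(\alpha,\alpha)/2}}{\eta(q)^d}\,
e^{s(p(0),\alpha)+s^2\Lambda_u}.
\]
\end{proposition}

\begin{proof}
For homogeneous $v$, the only mode in $Y(v,1)=\sum_n v(n)$ that preserves
weights is $o(v)$. By linearity, $o(v)$ and $Y(v,1)$ have the same
diagonal entries in the monomial basis for every $v\in M(1)$. So we may
use $Y(v,1)$ to compute the trace.

By (\ref{Y}) we have
$Y(u,1)=\sum_i\sum_{n\in\Z}(p(n),h_i)\,h_i(n)$, and hence
\[
\sum_{k\geq0}Y(u^k,1)\frac{s^k}{k!}
=e^{s(p(0),\alpha)}\prod_{i=1}^d\prod_{n\geq1}
e^{s\xi X}e^{s\xi'\partial/\partial X}.
\]
In the factor indexed by $(i,n)$ we have written $X=h_i(-n)$,
$\xi=(p(-n),h_i)$ and $\xi'=n(p(n),h_i)$. This factor involves no other
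variable, and it sends $X^m$ to $e^{s\xi X}(X+s\xi')^m$. Its diagonal
entry at $X^m$ is therefore $\sum_j\binom mj(s^2\xi\xi')^j/j!$. Since
$\sum_m\binom mj y^m=y^j/(1-y)^{j+1}$, its graded trace on $\C[X]$ is
\[
\sum_{m\geq0}q^{nm}\sum_{j=0}^m\binom mj\frac{(s^2\xi\xi')^j}{j!}
=\frac1{1-q^n}\exp\Bigl(\frac{s^2\xi\xi'q^n}{1-q^n}\Bigr).
\]
The diagonal entry of the whole product at a monomial is the product of
the one-variable entries. So the graded traces multiply, and the product
converges formally because each is $1+O(q^n)$. For fixed $n$ we have
$\sum_i\xi\xi'=n(p(n),p(-n))$. Including the factor
$q^{(\alpha,\alpha)/2-d/24}$ gives the formula.
\end{proof}

\section{Quasi-modularity in the free boson case}

Here we express $\Lambda_u$ through Eisenstein series and deduce Theorem
\ref{t1}.

\subsection{Eisenstein series}

For even $k\geq2$ put
\[
g_k=\sum_{n\geq1}\frac{n^{k-1}q^n}{1-q^n},\qquad
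G_k=\tfrac12\zeta(1-k)+g_k,
\]
so that $G_k$ is a nonzero multiple of $E_k$. We use the following facts
\cite{Za}. The series $G_2,G_4,G_6$ are algebraically independent. For
$k\geq4$, $G_k$ is a modular form of weight $k$ on $SL(2,\Z)$ and lies in
$\C[G_4,G_6]$. Finally, $G_2=g_2-\frac1{24}$ satisfies
\begin{equation}\label{G2}
G_2(\gamma\tau)=(C\tau+D)^2G_2(\tau)-\frac{C(C\tau+D)}{4\pi i},
\qquad\gamma\in SL(2,\Z).
\end{equation}
In particular $Q=\C[g_2,g_4,g_6]$, and every $g_k$ lies in $Q$.

The form on $\frakh$ is symmetric, so $(p(x),p(-x))$ is an even
polynomial, say $\sum_{m\geq0}c_mx^{2m}$. It follows that
\begin{equation}\label{Lambda}
\Lambda_u=\sum_{m\geq0}c_m\,g_{2m+2},\qquad c_0=(p(0),p(0)).
\end{equation}

\subsection{Proof of Theorem 1}

Put $f(v)=\eta(q)^dZ_0(v,q)$. Proposition \ref{trace} with $\alpha=0$
says that
\begin{equation}\label{boson}
\sum_{k\geq0}f(u^k)\frac{s^k}{k!}=e^{s^2\Lambda_u}.
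\end{equation}
By (\ref{Lambda}), each $f(u^k)$ lies in $Q$. The $u^k$ span $M(1)$, and
the $q$-expansions of $\eta^{-d}$ and of the elements of $Q$ converge.
This proves (a).

For (b), let $a=h_1$. The vectors
\[
u_0=a(-1),\quad u_1=-a(-1)-a(-2),\quad u_2=a(-1)+3a(-2)+2a(-3)
\]
have polynomials $a$, $xa$ and $x^2a$. For $u=t_0u_0+t_1u_1+t_2u_2$ we get
$(p(x),p(-x))=(t_0+t_2x^2)^2-t_1^2x^2$, so (\ref{boson}) becomes
\[
\sum_{i,j,l\geq0}f(u_0^iu_1^ju_2^l)\frac{t_0^it_1^jt_2^l}{i!\,j!\,l!}
=\exp\bigl(t_0^2g_2-t_1^2g_4+t_2^2g_6+2t_0t_2g_4\bigr).
\]
Hence $f(u_0^{2i}u_1^{2j}u_2^{2l})$ is a nonzero multiple of
$g_2^ig_4^jg_6^l$ plus terms of lower degree in $g_2$. By this
triangularity, $f$ maps the span of the vectors
$u_0^{2i}u_1^{2j}u_2^{2l}$ isomorphically onto $Q$. \qed

\section{Modularity in the lattice case}

We show that the theta series which arises from Proposition \ref{trace}
transforms correctly because $\theta_L$ does. Theorem \ref{t2} follows
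at once.

\subsection{Theta functions}

For $z\in\frakh$ put
$\Theta(\tau,z)=\sum_{\alpha\in L}
e^{\pi i\tau(\alpha,\alpha)+2\pi i(\alpha,z)}$.
In this subsection $\gamma\in\Gamma_0(N)$ and $j=C\tau+D$.

\begin{lemma}\label{theta}
$\Theta(\gamma\tau,z/j)
=J(\gamma,\tau)\,e^{\pi iC(z,z)/j}\,\Theta(\tau,z)$.
\end{lemma}

\begin{proof}
Fix $\tau$. Shifting the index of summation shows that
$\phi=\Theta(\tau,\cdot)$ satisfies
\begin{equation}\label{per}
\phi(z+w)=(-1)^{(\lambda,\mu)}e^{-\pi i(\lambda,\,2z+w)}\phi(z),
\qquad w=\tau\lambda+\mu,\ \lambda\in L,\ \mu\in L^\circ.
\end{equation}
Every entire solution of (\ref{per}) is a multiple of
$\Theta(\tau,\cdot)$. Indeed, the case $\lambda=0$ gives a Fourier
expansion $\phi=\sum_{\alpha\in L}b_\alpha e^{2\pi i(\alpha,z)}$, and
comparing constant terms in the case $\mu=0$ gives
$b_\lambda=e^{\pi i\tau(\lambda,\lambda)}b_0$.

We claim that $\phi(z)=e^{-\pi iC(z,z)/j}\Theta(\gamma\tau,z/j)$ is a
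solution. Put $\lambda'=D\lambda-C\mu$ and $\mu'=A\mu-B\lambda$. Then
$\mu'\in L^\circ$, and $\lambda'\in L$ because $N\mid C$. From $AD-BC=1$
we obtain
\begin{gather*}
w/j=(\gamma\tau)\lambda'+\mu',\qquad Cw+\lambda'=j\lambda,\\
(\lambda',\mu')=(1+2BC)(\lambda,\mu)-BD(\lambda,\lambda)-AC(\mu,\mu)
\equiv(\lambda,\mu)\pmod 2.
\end{gather*}
Now apply (\ref{per}) to $\Theta(\gamma\tau,\cdot)$. It gives
\[
\phi(z+w)=(-1)^{(\lambda',\mu')}e^{-\pi i(Cw+\lambda',\,2z+w)/j}\phi(z)
=(-1)^{(\lambda,\mu)}e^{-\pi i(\lambda,\,2z+w)}\phi(z),
\]
as claimed. So $\phi$ is a multiple of $\Theta(\tau,\cdot)$. Setting $z=0$
shows that the multiplier is $J(\gamma,\tau)$ whenever
$\theta_L(\tau)\neq0$. The lemma follows for all $\tau$ by continuity.
\end{proof}

For $a\in\frakh$ define
\[
\Psi(\tau,a)=e^{(a,a)G_2(\tau)}\sum_{\alpha\in L}
e^{(a,\alpha)}q^{(\alpha,\alpha)/2}=\sum_{k\geq0}\psi_k(\tau,a),
\]
where $\psi_k$ is homogeneous of degree $k$ in $a$. Since $L=-L$, we have
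$\psi_k=0$ for odd $k$.

\begin{lemma}\label{psi}
Each $\psi_k(\cdot,a)$ lies in $M(N,\epsilon)$ and has weight $d/2+k$.
\end{lemma}

\begin{proof}
We have $\Psi(\tau,a)=e^{(a,a)G_2(\tau)}\Theta(\tau,a/2\pi i)$. Replace
$(\tau,a)$ by $(\gamma\tau,a/j)$. By (\ref{G2}) the first factor is
multiplied by $e^{-C(a,a)/(4\pi ij)}$. By Lemma \ref{theta} the second is
multiplied by $J(\gamma,\tau)e^{C(a,a)/(4\pi ij)}$. The exponentials
cancel, so $\Psi(\gamma\tau,a/j)=J(\gamma,\tau)\Psi(\tau,a)$. In degree
$k$ this reads
\[
\psi_k(\gamma\tau,a)=J(\gamma,\tau)\,j^k\,\psi_k(\tau,a).
\]

It remains to check the cusps. The function $\psi_k$ is a polynomial in
$G_2$ and the series $\sum_\alpha(a,\alpha)^mq^{(\alpha,\alpha)/2}$, so it
is a power series in $q$ with polynomially bounded coefficients. Writing
$y=\operatorname{Im}\tau$, we get $\psi_k=O(1+y^{-K})$ on the upper half
plane for some $K$. For $\sigma\in SL(2,\Z)$ we have
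$1/\operatorname{Im}\sigma\tau=O(y)$ as $y\to\infty$ with
$\operatorname{Re}\tau$ bounded. So the $\sigma$-transform of $\psi_k$
grows at most polynomially in $y$, and its Fourier expansion contains no
negative powers of $q$.
\end{proof}

\subsection{Proof of Theorem 2}

By (\ref{sectors}) and linearity we may take $v=u^k$ with $u\in U$. Sum
Proposition \ref{trace} over $\alpha\in L$. Since $c_0=(p(0),p(0))$, the
result is
\begin{equation}\label{main}
\eta(q)^d\sum_{k\geq0}Z(u^k,q)\frac{s^k}{k!}
=e^{s^2R}\,\Psi(\tau,s\,p(0)),\qquad R=\Lambda_u-c_0G_2.
\end{equation}
By (\ref{Lambda}),
\[
R=\frac{c_0}{24}+\sum_{m\geq1}c_m\,g_{2m+2}\in\C[G_4,G_6].
\]
The coefficient of $s^k$ in (\ref{main}) gives
\[
\eta(q)^dZ(u^k,q)=\sum_{0\leq i\leq k/2}\frac{k!}{i!}\,R^i\,
\psi_{k-2i}(\tau,p(0)).
\]
Multiplication by $\C[G_4,G_6]$ preserves $M(N,\epsilon)$, so the right
side lies in $M(N,\epsilon)$ by Lemma \ref{psi}. \qed

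\section{Primary vectors and weights}

We apply the trace formula twice more: first to harmonic polynomials, then
to vectors that are homogeneous in Zhu's grading.

\subsection{Proof of Theorem 3}

Write a polynomial $P$ on $\frakh$ in the coordinates $x_i=(h_i,\cdot)$,
and put
\[
v_P=P(h_1(-1),\dots,h_d(-1))\in M(1),\qquad
\Delta=\sum_i\partial^2/\partial x_i^2 .
\]
The modes $h_i(m)$ with $m=0$ or $m\geq2$ annihilate $v_P$, and $h_i(1)$
acts as $\partial/\partial x_i$. From
$L(n)=\frac12\sum_{i,m}{:}\,h_i(n-m)h_i(m)\,{:}$ we get
$L(n)v_P=\frac12\delta_{n,2}\,v_{\Delta P}$ for $n\geq1$. Thus $v_P$ is
primary if $P$ is homogeneous and harmonic.

For $u=a(-1)$ we have $p=a$ and $\Lambda_u=(a,a)g_2$. The exponential in
Proposition \ref{trace} is then the value at $\alpha$ of
$e^{g_2\Delta}e^{s(a,\cdot)}$. Hence
\[
Z_\alpha(v_P,q)=(e^{g_2\Delta}P)(\alpha)\,
q^{(\alpha,\alpha)/2}/\eta(q)^d
\]
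for $P=(a,\cdot)^k$, and by linearity for every $P$. If $\Delta P=0$ then
$e^{g_2\Delta}P=P$, and summing over $\alpha\in L$ proves the theorem.
\qed

\subsection{Weights in Zhu's grading}

The argument of \cite{DMN} also identifies the weight of $Z(v,q)$ when $v$
is homogeneous in Zhu's grading $V=\bigoplus V_{[k]}$. We show that this
too follows from (\ref{main}).

The grading has the following description (see \cite{Zh} or
\cite[\S2]{MT}). For $a\in\frakh$ put
\[
Y[a,z]=\sum_m a[m]z^{-m-1}=e^z\sum_na(n)(e^z-1)^{-n-1}.
\]
The operators $a[-r]$ with $r\geq1$ commute, and $M(1)_{[k]}$ is spanned
by the vectors $a_1[-r_1]\cdots a_l[-r_l]\unit$ with $\sum r_i=k$. Each
$M_\beta\subset V_L$ is a graded subspace.

\begin{proposition}
If $v\in(V_L)_{[k]}$, then $\eta(q)^dZ(v,q)$ is a modular form of weight
$d/2+k$.
\end{proposition}

\begin{proof}
By (\ref{sectors}) we may assume $v\in M(1)$. Take a finite sum
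$w=\sum_{r\geq1}a_r[-r]$. Write $w=u+w'$, where $u\in U$ and $w'$ involves
only modes $a(n)$ with $n\geq0$. Then $\kappa=\frac12[w',u]$ is a scalar
and $w'\unit=0$, so $e^{sw}\unit=e^{s^2\kappa}e^{su}\unit$.

The creation part of $Y[a,z]$ is $\sum_{r\geq1}a(-r)e^z(e^z-1)^{r-1}$. By
the binomial theorem its polynomial is $e^{-xz}a$. Hence
\[
p_u(x)=\sum_r a_r\frac{(-x)^{r-1}}{(r-1)!}.
\]
The commutator of the remaining part of $Y[a,z]$ with the creation part of
$Y[b,y]$ is $(a,b)$ times
\[
\sum_{n\geq1}\frac{n\,e^{z+y}(e^y-1)^{n-1}}{(e^z-1)^{n+1}}
=\frac{e^{z-y}}{(e^{z-y}-1)^2}
=\frac1{(z-y)^2}+\sum_{m\geq0}\zeta(-2m-1)\frac{(z-y)^{2m}}{(2m)!},
\]
expanded in non-negative powers of $y$. The term $(z-y)^{-2}$ contains
only negative powers of $z$, so it does not contribute to $\kappa$. The
rest of the commutator is obtained from $(e^{-xz}a,e^{xy}b)$ by replacing
$x^{2m}$ with $\zeta(-2m-1)$ and odd powers of $x$ with $0$. By
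bilinearity, $2\kappa=\sum_m c_m\zeta(-2m-1)$. That is,
$\kappa+\Lambda_u=\sum_m c_mG_{2m+2}$, and (\ref{main}) becomes
\[
\eta(q)^d\sum_{l\geq0}Z(w^l\unit,q)\frac{s^l}{l!}
=\exp\Bigl(s^2\sum_{m\geq1}c_mG_{2m+2}\Bigr)\Psi(\tau,sa_1).
\]
Regard the coefficient of $s^l$ as a polynomial in $a_1,a_2,\dots$, and
give $a_r$ degree $r$. Then $c_m$ has degree $2m+2$ and $\psi_i(\tau,a_1)$
has degree $i$. So the degree $k$ part of the right side is modular of
weight $d/2+k$. By polarization, the degree $k$ parts of the vectors
$w^l\unit$ span $M(1)_{[k]}$, which completes the proof.
\end{proof}

\begin{remark}
The proof of Theorem \ref{t2} also applies to the modules $V_{L+\nu}$,
$\nu\in L^\circ$, on the group $\Gamma_1(N)$. One sums over $L+\nu$ and
takes for $J$ the automorphy factor of $\theta_{L+\nu}$. The right side of
(\ref{per}) gains a factor $e^{2\pi i(\nu,\mu)}$, which equals
$e^{2\pi i(\nu,\mu')}$ because $A\equiv1\pmod N$. The only other change is
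that $\psi_k$ need not vanish for odd $k$.
\end{remark}

\end{document}
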